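# A short proof that skew-tolerant Gray codes can be asymptotically complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclic binary Gray code is *skew-tolerant* if consecutive steps flip adjacent positions. Sac Himelfarb and Schwartz constructed such codes with about $c\,2^n$ words, where $c>0.76$ for even $n$ and $c>0.84$ for odd $n$. Their constants rest on base cases found by computer. We give a short proof with no computer search, and it yields $c=1$.

## 1. Introduction

A *skew-tolerant Gray code* of length $n$ is a cyclic sequence of distinct words in $\mathbb F_2^n$ such that each step flips one position and cyclically consecutive steps flip adjacent positions. Positions $1$ and $n$ do not count as adjacent.

**Previous results.** Slater [7] conjectured that for $n\ge7$ no such code contains all $2^n$ words. This remains open; see [1, 4]. Wilson and Blaum [8] constructed codes with on the order of $3^{n/2}$ words. To our knowledge, the best previous result is the main theorem of Sac Himelfarb and Schwartz [6]: there are codes with $c\,2^n-O(1)$ words, where
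$$c=\tfrac{73}{96}>0.76\quad(n\text{ even}),\qquad c=\tfrac{163}{192}>0.84\quad(n\text{ odd}).$$

Theirs is the only proof we know. Its induction tracks an initial segment and a list of forbidden words, both growing with $n$, and rewrites the tail of the code at every step. Small base cases give the constants $3/8$ and $7/12$. The constants above require two base cases, of 47 and 108 words, found by exhaustive computer search.

**What is new.** We prove the following.

**Theorem 1.** *For every $n\ge128$ there is a skew-tolerant Gray code of length $n$ with at least $(1-80/n)\,2^n$ words.*

This implies the main theorem of [6]. It also answers the question, asked in the conclusion of [6], whether asymptotically complete codes exist.

The proof, in Sections 2–4, makes two simplifications.

* The induction becomes a doubling rule for a pair of paths, whose only avoidance condition is that neither path contains the last word of the other. It needs no tail rewriting and treats both parities together.
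* The computer-found base cases are replaced by translates of a straight path and a V-shaped path. The resulting parallel cycles are joined at the end.

Section 5 is not needed for Theorem 1. It shows that the doubling rule alone recovers the exact code sizes of [6], and that our codes keep linear-time encoding and decoding.

**Credit.** Growing a code by reflection at both ends comes from [8] and [6]. Lemma 3 adapts Ramras's partition of the cube into translates of a straight path [5]. Brenner, Gregor, Mütze and Verciani [3] join such translates in Gray code order for a different problem. The labels that we write and then erase follow the reversible-computing trick of Bennett [2]. The proof uses no result from these papers.

## 2. The doubling rule

Positions form an interval of integers, and $e_i$ is the unit word at position $i$. Throughout, a *path* or *cycle* has distinct words, flips one position per step, and flips adjacent positions in consecutive steps. We write $|P|$ for the number of words of $P$, and $\overline P$ for $P$ reversed.

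Let $C$ be a linear space of words. A *$C$-path* or *$C$-cycle* is one whose words are distinct modulo $C$. Equivalently, its translates by the elements of $C$ are pairwise disjoint.

**Definition.** Call one end of the interval of positions *near* and the other *far*. A *$C$-fork* is a pair $(A,B)$ of $C$-paths with the same first word such that:

1. both paths start by flipping the near end, $A$ finishes by flipping the far end, and $B$ finishes by flipping the near end;
2. modulo $C$, neither path contains the last word of the other.

For example, $A=(000,100,110,111)$ and $B=(000,100,110,010)$ form a fork with $C=\{0\}$.

Given a fork, add a new position next to the near end. Write $x0$ and $x1$ for the two extensions of a word $x$, whichever side the new position is on. Extend the words of $C$ by $0$. With $b$ the last word of $B$, define the concatenations
$$A'=(\overline A0,\;B1,\;b0),\qquad B'=(\overline A0,\;A1),\qquad \Gamma=(\overline B0,\;B1).\tag{1}$$

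**Lemma 2.** *The pair $(A',B')$ is a $C$-fork whose near end is the old far end. The sequence $\Gamma$ is a $C$-cycle.*

*Proof.* By condition 1, every flip next to a flip of the new position is at the old near end. So consecutive flips are adjacent. Both $A'$ and $B'$ start by flipping the old far end; $B'$ also finishes there, and $A'$ finishes at the new position.

Now work modulo $C$, and let $a$ be the last word of $A$. Since $b\notin A$, no sequence in (1) repeats a word, and the last word $b0$ of $A'$ is not on $B'$. Since $a\notin B$, the last word $a1$ of $B'$ is not on $A'$. ∎

We call the passage to $(A',B')$ *doubling* the fork, and the passage to $\Gamma$ *closing* it. Repeated doubling adds positions alternately on the two sides. The sizes are
$$|A'|=|A|+|B|+1,\qquad |B'|=2|A|,\qquad |\Gamma|=2|B|.\tag{2}$$

## 3. A fork whose translates almost fill the cube

Let $q=2^k$. The standard reflected Gray code $g_0,\dots,g_{q-1}$ lists $\mathbb F_2^k$ cyclically, changing one bit at a time. The step from $g_{i-1}$ to $g_i$ changes bit $\rho(i)$, where $2^{\rho(i)-1}$ is the largest power of two dividing $i$. Thus $\rho=1,2,1,3,1,2,1,\dots$, and $\rho(q-i)=\rho(i)$ for $0<i<q$.

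**Lemma 3.** *Let $q=2^k\ge16$ and $m=q-5$. On $m$ positions there is a $C$-fork with $|A|=|B|=q-4$, where $|C|\ge 2^m/q$ and $C$ has a basis of words $e_i+e_j$ with $j\ge i+2$.*

*Proof.* Number the positions $3,\dots,q-3$. Let $C$ be the kernel of the linear map $\varphi$ to $\mathbb F_2^k$ given by
$$\varphi(e_i)=g_{i-1}+g_i\quad(i<q-3),\qquad \varphi(e_{q-3})=g_{q-4}+g_{q-1}.$$
Starting from the zero word, let $A$ flip $3,4,\dots,q-3$, and let $B$ flip $3,4,\dots,q/2,\dots,4,3$. The map $x\mapsto g_2+\varphi(x)$ sends
$$A\ \text{ to }\ (g_2,\dots,g_{q-4},\,g_{q-1}),\qquad B\ \text{ to }\ (g_2,\dots,g_{q-4},\,g_{q-3}),$$
the latter because $\rho(q-i)=\rho(i)$. Hence $(A,B)$ is a $C$-fork of the stated size.

Every $\varphi(e_i)$ is a unit vector. For $i=q-3$ this holds because the steps from $g_{q-4}$ to $g_{q-1}$ change bits $1,2,1$. Group the positions by their images. The words $e_i+e_j$, where $i$ is the first position of a group and $j$ is another position in it, form a basis of $C$. Here $j\ne i+1$, because $A$ is a $C$-path. ∎

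## 4. Proof of Theorem 1

### Parallel cycles

Let $q$ be the power of two with $8q\le n<16q$. Take the fork of Lemma 3, call its $m$ positions the *core*, and put $d=\dim C$. Double it until it has $M=n-q+1$ positions, and call this fork $(A,B)$. Double $q-2$ more times and close, obtaining a $C$-cycle $\Gamma$ on $n$ positions.

By (2), $|\Gamma|\ge(q-4)2^{n-m}$. So the disjoint cycles $\Gamma+c$, for $c\in C$, cover at least $(1-4/q)2^n$ words.

We will join them inside the subcube $S$ where the last $q-1$ added bits all equal $1$. In (1), the part with new bit $1$ is a copy of $B$ in $\Gamma$, of $A$ in $B'$, and of $B$ in $A'$. Since $q-2$ is even, $\Gamma$ meets $S$ exactly in a copy of our path $B$. As $C$ is supported on the core, $\Gamma+c$ meets $S$ exactly in $B+c$.

Identify $S$ with $\mathbb F_2^M$, numbering positions from the near end of $(A,B)$ to the far end. Since $M-m>6q$, there are at least $3q$ positions on each side of the core. So the core lies strictly between $f=3d+1$ and $M$. By the formula for $B'$ in (1), the ends of $B$ differ by $e_M$. After a translation, we may assume that $B$ runs from $0$ to $e_M$.

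Apply the reflected Gray code to the basis in Lemma 3. This lists $C$ as $c_0,\dots,c_{2^d-1}$ so that every $c_u+c_{u+1}$ is a basis word, with indices taken modulo $2^d$.

> **Claim.** There are pairwise disjoint paths $\Lambda_u$ in $S$, from $c_u$ to $c_{u+1}+e_M$, each starting and finishing with a flip of position $1$.

Given the claim, replace each $B+c_u$ by $\Lambda_u$. The first and last flips are the same as those of $B$, so consecutive flips remain adjacent. From $c_u$ we now follow $\Lambda_u$ to $c_{u+1}+e_M$, and then the rest of $\Gamma+c_{u+1}$ to $c_{u+1}$. The result is therefore a single cycle. Only words in $S$ were lost, so its size is at least
$$(1-4/q)2^n-2^{\,n-q+1}\ \ge\ (1-5/q)2^n\ >\ (1-80/n)2^n .$$

### Proof of the claim

For $j\ge i+2$, the *zigzag* on $[i,j]$ is the flip sequence
$$i,\,i+1,\dots,j,\;j-1,\dots,i,\;i+1,\dots,j .$$
It repeats no word. Indeed, starting from zero, the pair $(x_i,x_j)$ takes the values $00,10,11,01,00$ in turn. During each of the three middle stages, each interior position is flipped once. The first and last words differ exactly on the interior, which is nonempty.

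A *sweep* is the flip sequence $1,2,\dots,M-1$ with some disjoint runs $i,\dots,j$ replaced by zigzags. Its pieces use disjoint positions, so it too repeats no word. It changes every position below $M$ except the ends of its zigzags.

Let $Y_u$ be the sweep with a zigzag on $[3h-2,3h]$ exactly when the $h$-th binary digit of $u$ is $1$, for $1\le h\le d$. Write $c_u+c_{u+1}=e_i+e_j$ with $i<j$. Let $X_u$ be $Y_u$ with one more zigzag, on the interval $[i,j]$ of the core. Define $\Lambda_u$ to start at $c_u$ and make the flips
$$X_u,\quad M,\quad Y_u\text{ reversed}.$$
Its two halves have different values of $x_M$, so it is a path. It starts and finishes by flipping position $1$, and it ends at $c_u+e_i+e_j+e_M=c_{u+1}+e_M$.

For disjointness, we show that any word $x$ of $\Lambda_u$ determines $u$. Position $f$ is flipped exactly twice, once on the way out and once on the way back.

* If $x_f=1$, then the $h$-th binary digit of $u$ is $1-x_{3h}$.
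* If $x_f=0$, then the core holds $c_u$ when $x_M=0$, and $c_{u+1}$ when $x_M=1$.

This proves the claim, and with it Theorem 1. ∎

## 5. Complements

### 5.1 The exact sizes of Sac Himelfarb and Schwartz

We have not optimized the constant $80$, and $1-80/n$ exceeds $163/192$ only for $n\ge530$. For short lengths, Lemma 2 with $C=\{0\}$ recovers the sizes in [6] from the same base cases.

By (2), doubling multiplies $\sigma=2|A|+|B|+2$ by two and replaces $\delta=|A|-|B|$ by $1-\delta$. Also $3|B|=\sigma-2-2\delta$. So a fork on $m$ positions gives, for every $n>m$, a code of size
$$\frac{\sigma}{3}\,2^{n-m}-\frac43\cdot\begin{cases}1+\delta,& n-m\text{ odd},\\ 2-\delta,& n-m\text{ even}.\end{cases}\tag{3}$$
The example in Section 2 gives $\frac7{12}2^n-\frac83$ for odd $n$, as in [6], and $\frac7{12}2^n-\frac43$ for even $n$.

The general construction in [6, Section III-C] starts from a path $P$ on positions $-L,\dots,R$, where $L,R\ge1$. This path starts at zero with the flips $R,R-1,\dots,0$, finishes by flipping $-L$, and avoids the words
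$$(e_{-j}+\dots+e_{-1})+(e_1+\dots+e_R),\qquad 1\le j\le L.$$
Add position $-L-1$ and put $B=(P0,\overline P1)$. Obtain $A$ from $B$ by replacing its last flips $1,\dots,R$ with $-1,\dots,-L-1$. The new words extend words that $P$ avoids, so $(A,B)$ is a fork.

It has $\sigma=6|P|+2(L-R+2)$ and $\delta=L-R+1$. For $n=L+R+1+2s$ with $s\ge1$, formula (3) becomes
$$\Bigl(|P|+\tfrac13(L-R+2)\Bigr)4^s-\tfrac43(L-R+2),$$
which is exactly the size in [6]. Formula (3) covers the other parity too. In particular, their 108-word base case gives at least $\frac{163}{192}2^n-\frac83$ words for every $n\ge9$, even or odd.

### 5.2 Encoding and decoding

As for the codes of [6], one can convert between an index and its codeword with $O(n)$ arithmetic operations on $O(n)$-bit integers.

First consider $\Gamma$. By (1), an index in $\Gamma$, $A'$ or $B'$ determines the newest bit and an index in $A$ or $B$. So encoding reduces to tracing the initial fork.

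To decode $x$, work outward from the core. For each path of the current fork, store the index of the word congruent modulo $C$ to the restriction of $x$, if there is one. Initially these indices are found by comparing $\varphi$-values, or by table lookup in Section 5.1. Each use of (1) updates them in $O(1)$ operations. This finds the word $\gamma\in\Gamma$ congruent to $x$, its index, and the translate $x+\gamma\in C$.

For the code of Theorem 1, passing between $u$ and $c_u$ is the usual Gray code conversion, since the coefficient of a basis word $e_i+e_j$ is bit $j$ of $c_u$. A codeword in $S$ reveals $u$ as in the claim, and $\Lambda_u$ can be traced in $O(n)$ steps.

It remains to compute the index $T(u)$ of $c_u$ in the final code, where $T(0)=0$, and to locate a given index among these values. Let $w_p=2(j-i)$ when the $p$-th basis word is $e_i+e_j$. For $u<2^d-1$, there are $\ell+8\,\mathrm{wt}(u)+w_{\rho(u+1)}$ steps from $c_u$ to $c_{u+1}$. Here $\ell=|\Gamma|-|B|+2M$, and $\mathrm{wt}$ is the binary digit sum. Hence, for $0\le h<d$ and $u<2^d$ divisible by $2^{h+1}$,
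$$T(2^h)=2^h(\ell+4h)+w_{h+1}+\sum_{p=1}^{h}2^{h-p}w_p,$$
$$T(u+2^h)=T(u)+T(2^h)+2^{h+3}\,\mathrm{wt}(u).$$
Horner's rule gives all the values $T(2^h)$ in $O(d)$ operations. The second identity then evaluates or inverts $T$ one binary digit at a time, starting with the most significant.
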